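\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Least Variable Matrix-Exponential Distributions\\ with Arbitrary Spectrum: The Sharp Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
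At unit mean, the least variance of a phase-type distribution with $N$ phases is $1/N$, by a theorem of Aldous and Shepp. For matrix-exponential distributions of order $N$ with only real poles, Battagliola and Peralta showed that it is asymptotic to $\pi^2/N^2$. We remove the restriction on the poles and prove that the least variance over all matrix-exponential distributions of order at most $N$ is $1/N^2+O(N^{-5/2}\sqrt{\log N})$. The main contribution is the lower bound, which matches a known construction and shows that damped trigonometric densities are asymptotically optimal in the whole class. Its proof rests on a sharp uncertainty inequality: the standard deviation of a law, multiplied by the measure of the set where its characteristic function is nonzero, is at least $2\pi$. The equality case implies that all asymptotically optimal sequences have the same non-Gaussian limit law. We also prove that the real-spectrum minimizer is unique at every order, which had been left open.
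\end{abstract}

\section{Introduction}\label{sec:introduction}

Many quantities that are hard to evaluate at a deterministic time become tractable at an independent random time with a rational Laplace transform. Examples include finite-horizon ruin probabilities \cite{asmussenavramusabel2002}, American option prices \cite{carr1998}, and fluctuation identities for L\'evy processes \cite{bladtivanovs2021}. The variance of the random time governs the error of this substitution, while the degree of its transform governs the size of the matrices involved.

What is the best trade-off between the two? For phase-type (PH) laws with $N$ phases and mean one, Aldous and Shepp \cite{aldousshepp1987} showed that the variance is at least $1/N$, the value of the Erlang law. O'Cinneide \cite{ocinneide1991} observed that this bound fails for general laws with rational transforms. We call a law on $[0,\infty)$ \emph{matrix-exponential} (ME) if its Laplace transform is a strictly proper rational function, and we call the degree of the reduced denominator its \emph{order} \cite[Ch.~4]{bladtnielsen2017}. The ME counterpart of the Aldous--Shepp problem is to find
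\begin{equation}\label{eq:optimization}
\mathfrak v_N=\inf\bigl\{\Var(U)\mid \E[U]=1,\ U\text{ is ME of order at most }N\bigr\}.
\end{equation}
By scaling, $\mathfrak v_N$ is also the infimum of the squared coefficient of variation (SCV) $\Var(X)/\E[X]^2$. Our definition excludes an atom at zero. Nothing is lost, because adding such an atom increases the SCV.

Two subclasses have been studied in detail. Battagliola and Peralta \cite{battagliolaperalta2026real} solved the problem for \emph{real-spectrum} laws, whose poles are all real. They expressed the minimum $\mathfrak v_N^{\mathrm R}$ through adjacent zeros of a Laguerre polynomial and deduced that
\begin{equation}\label{eq:real}
\mathfrak v_N^{\mathrm R}=\frac{\pi^2}{N^2}-\frac{8\pi^2}{N^3}+O(N^{-4}).
\end{equation}
Their reduction uses the fact that a real-spectrum density of order $N$ has at most $N-1$ zeros. With nonreal poles there may be infinitely many.

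The second subclass consists of the \emph{harmonic} laws, with densities $\e^{-\lambda t}P(\omega t)$, where $\lambda,\omega>0$ and $P$ is a nonnegative trigonometric polynomial. If $P$ has degree $L$, the order is at most $2L+1$. Write $\mathfrak v_N^{\mathrm H}$ for the infimum of their SCVs subject to $2L+1\leq N$. Numerical optimization in \cite{horvathetal2016,horvathhorvathtelek2020} indicated roughly quadratic decay. An explicit construction with SCV $O((\log N)^3/N^2)$ followed in \cite{battagliolaperalta2026free}, and Battagliola and Peralta \cite{battagliolaperalta2026harmonic} then proved
\begin{equation}\label{eq:known}
\limsup_{N\to\infty}N^2\mathfrak v_N^{\mathrm H}\leq1.
\end{equation}
All of these results bound $\mathfrak v_N$ from above. They leave open whether another arrangement of the poles does better.

We prove that, to leading order, none does:
\[
\lim_{N\to\infty}N^2\mathfrak v_N=1.
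\]
The lower bound is explicit at every order, and the convergence holds with a power-saving error term. We also find the limit law of every sequence that achieves this constant. A lower bound $c/N^2$ with a small constant $c$ could be extracted from the Nikolskii-type inequality of Borwein and Erd\'elyi \cite{borweinerdelyi2006}, which bounds a mean-one ME density by $O(N)$ near its mean. To our knowledge, the sharp lower bound was not known even within the harmonic class.

The proof replaces the count of zeros of the density by a count of turns of the characteristic function. A mean-one law with small variance has a characteristic function that rotates at almost unit speed wherever it is not small. A rational function of degree $N$ makes at most $N$ turns, so it can behave in this way only on a set of measure about $2\pi N$. If that set were an interval, a theorem of Bohman \cite{bohman1960} would supply the constant. Since the poles are arbitrary, we only know its measure. The central step is therefore to show that Bohman's inequality holds, with the same constant, for arbitrary sets of given measure, and that it is stable when small values of the characteristic function are ignored.

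Section~\ref{sec:results} states the results. Section~\ref{sec:phase} relates the order of an ME law to the level sets of its characteristic function, and Section~\ref{sec:support} bounds the measure of those sets from below. Section~\ref{sec:asymptotics} combines the two, gives a quantitative version of \eqref{eq:known}, and derives the limit law. Section~\ref{sec:uniqueness} returns to real poles and settles the uniqueness question of \cite{battagliolaperalta2026real}.

\section{Main results}\label{sec:results}

Our main theorem makes no assumption on the location or multiplicity of the poles. Its proof is completed in Section~\ref{sec:asymptotics}.

\begin{theorem}[Least variance of ME laws]\label{thm:main}
For every $N\geq1$,
\begin{equation}\label{eq:lower}
\mathfrak v_N\geq\max\left\{\frac1{4N^2},\ \frac1{(N+122N^{3/7})^2}\right\}.
\end{equation}
As $N\to\infty$,
\begin{equation}\label{eq:expansion}
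\mathfrak v_N=\frac1{N^2}+O\!\left(\frac{\sqrt{\log N}}{N^{5/2}}\right),
\end{equation}
and the same expansion holds for $\mathfrak v_N^{\mathrm H}$.
\end{theorem}

Together with \eqref{eq:real}, this gives the cost of each restriction on the poles:
\[
\frac{\mathfrak v_N^{\mathrm H}}{\mathfrak v_N}\longrightarrow1,\qquad \frac{\mathfrak v_N^{\mathrm R}}{\mathfrak v_N}\longrightarrow\pi^2.
\]
Thus the smallest order that achieves SCV at most $\varepsilon$ is asymptotic to $\varepsilon^{-1/2}$ as $\varepsilon\downarrow0$, compared with $\pi\varepsilon^{-1/2}$ for real-spectrum laws and $\varepsilon^{-1}$ phases for PH laws.

The constant in \eqref{eq:expansion} comes from an extremal problem in which rationality plays no part. The \emph{Bohman law} has density and characteristic function
\begin{equation}\label{eq:bohman}
b(x)=\frac{4\cos^2(\pi x/2)}{\pi^2(1-x^2)^2},\qquad
\beta(\xi)=\frac{(\pi-|\xi|)\cos\xi+\sin|\xi|}{\pi}\,\mathbf1_{\{|\xi|\leq\pi\}}.
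\end{equation}
Indeed, $\beta$ is the convolution square of $\sqrt{2/\pi}\,\cos\xi\,\mathbf1_{\{|\xi|\leq\pi/2\}}$, and Fourier inversion gives $b$. This law has mean zero and variance one. Bohman \cite{bohman1960} showed that it has the least variance among laws whose characteristic function vanishes outside $[-\pi,\pi]$; see also \cite{ehmgneitingrichards2004}. The next theorem, proved in Section~\ref{sec:support}, replaces this interval by any set of the same measure. We write $|A|$ for the Lebesgue measure of $A\subseteq\R$.

\begin{theorem}[Support inequality]\label{thm:support}
Let $Z$ be a real random variable with $\E[Z^2]=1$, and put $u(\xi)=\E[\cos(\xi Z)]$. For every $\eta\geq0$,
\begin{equation}\label{eq:level}
\bigl|\{\xi\in\R:|u(\xi)|>\eta\}\bigr|\geq2\pi-228\,\eta^{2/7}.
\end{equation}
In particular, if a law on $\R$ has variance $\sigma^2\in(0,\infty)$ and characteristic function $\varphi$, then
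\begin{equation}\label{eq:support}
\sigma\,\bigl|\{\xi\in\R:\varphi(\xi)\neq0\}\bigr|\geq2\pi.
\end{equation}
Equality holds in \eqref{eq:support} if and only if the standardized law is the Bohman law.
\end{theorem}

What does a nearly optimal ME law look like near its mean? The equality case gives the answer, whatever the poles may be.

\begin{theorem}[Limit law]\label{thm:limit}
For each $N$, let $U_N$ have a mean-one ME law of order at most $N$, and suppose that $N^2\Var(U_N)\to1$. Then $N(U_N-1)$ converges in distribution to the Bohman law.
\end{theorem}

\begin{remark}
Standardized Erlang laws have a Gaussian limit. The density $b$, by contrast, has an infinite third absolute moment, so Fatou's lemma gives $N^3\E|U_N-1|^3\to\infty$ along every sequence in Theorem~\ref{thm:limit}. We do not determine $\mathfrak v_N$ exactly at finite orders, and we do not claim that the error term in \eqref{eq:expansion} is optimal.
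\end{remark}

For real poles, the finite-order classification in \cite[Theorem~2.3]{battagliolaperalta2026real} allows for more than one minimizer, and \cite[Remark~2.5]{battagliolaperalta2026real} records uniqueness as open. A short arithmetic argument completes that classification.

\begin{theorem}[Uniqueness for real spectrum]\label{thm:uniqueness}
For every $N\geq1$, exactly one mean-one real-spectrum ME law of order at most $N$ has variance $\mathfrak v_N^{\mathrm R}$.
\end{theorem}

\section{Phase variation}\label{sec:phase}

Let $X$ have an ME law of order at most $N$, with mean $\mu>0$ and standard deviation $\sigma>0$. Put
\begin{equation}\label{eq:standardize}
T=\frac\mu\sigma,\qquad Z=\frac{X-\mu}\sigma,\qquad \varphi(\xi)=\E[\e^{\ii\xi Z}],\qquad u=\Re\varphi.
\end{equation}
The SCV of $X$ is $T^{-2}$, so our aim is to bound $T$ from above. Since $\E[Z^2]=1$, the function $\varphi$ is twice continuously differentiable, with $|\varphi'|\leq1$ and $|\varphi''|\leq1$. The order enters the proof only through the following lemma, a form of the familiar limit on the phase shift of a rational filter.

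\begin{lemma}\label{lem:phase}
The function $\varphi$ has finitely many real zeros, and
\begin{equation}\label{eq:phase}
\int_\R\left|T+\Im\frac{\varphi'(\xi)}{\varphi(\xi)}\right|\dd\xi\leq(2N-1)\pi.
\end{equation}
\end{lemma}

\begin{proof}
The function $\Phi(\xi)=\e^{\ii T\xi}\varphi(\xi)=\E[\e^{\ii\xi X/\sigma}]$ is the Laplace transform of $X$ evaluated at $-\ii\xi/\sigma$. It is therefore rational, with at most $N-1$ complex zeros $z_j$ and at most $N$ poles $p_k$, listed with multiplicity. For real $\xi$ with $\Phi(\xi)\neq0$,
\[
T+\Im\frac{\varphi'(\xi)}{\varphi(\xi)}=\Im\frac{\Phi'(\xi)}{\Phi(\xi)}=\sum_j\Im\frac1{\xi-z_j}-\sum_k\Im\frac1{\xi-p_k}.
\]
The integral of $|\Im(1/(\xi-z))|=|\Im z|/|\xi-z|^2$ over $\R$ is $\pi$ if $z$ is nonreal and zero otherwise. There are at most $2N-1$ terms.
\end{proof}

To isolate $T$ in \eqref{eq:phase}, we must limit the rotation of $\varphi$ itself. Call the connected components of the open set $\{u\neq0\}$ the \emph{nodal intervals} of $u$. On each of them $\varphi$ stays in a half-plane, and so makes at most half a turn.

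\begin{proposition}\label{prop:nodal}
Every nodal interval $J$ of $u$ is bounded, and
\begin{equation}\label{eq:nodal}
\int_0^T\left|\left\{\xi\in\R:|u(\xi)|>\frac{\pi^2}{8y^2}\right\}\right|\dd y\leq\sum_J\bigl(T|J|-\pi\bigr)_+\leq(2N-1)\pi,
\end{equation}
where the sum runs over all nodal intervals and $x_+=\max(x,0)$.
\end{proposition}

\begin{proof}
On $J$, the function $\theta=\arctan(\Im\varphi/\Re\varphi)$ takes values in $(-\pi/2,\pi/2)$ and satisfies $\theta'=\Im(\varphi'/\varphi)$. For $[\xi_1,\xi_2]\subset J$ we thus have
\[
\int_{\xi_1}^{\xi_2}\left|T+\Im\frac{\varphi'}{\varphi}\right|\dd\xi\geq T(\xi_2-\xi_1)+\theta(\xi_2)-\theta(\xi_1)\geq T(\xi_2-\xi_1)-\pi.
\]
By Lemma~\ref{lem:phase}, $J$ is bounded. It contributes at least $(T|J|-\pi)_+$ to the integral in \eqref{eq:phase}, and summing over the disjoint intervals $J$ proves the second inequality.

Since $u$ vanishes at both endpoints of $J$ and $|u''|\leq1$, the error bound for linear interpolation gives $|u|\leq|J|^2/8$ on $J$. A point where $|u|>\pi^2/(8y^2)$ therefore lies in a nodal interval with $|J|>\pi/y$. Hence the left-hand side of \eqref{eq:nodal} is at most
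\[
\sum_J|J|\int_0^T\mathbf1_{\{y>\pi/|J|\}}\dd y=\sum_J\bigl(T|J|-\pi\bigr)_+.\qedhere
\]
\end{proof}

The nodal interval containing the origin already gives the correct power of $N$. Its length is controlled by a classical inequality of Mandelstam--Tamm type \cite{mandelstamtamm1945}, whose proof we include.

\begin{lemma}\label{lem:cosine}
If $Z$ is any real random variable with $\E[Z^2]=1$, then $\E[\cos(\xi Z)]\geq\cos\xi$ for $|\xi|\leq\pi/2$.
\end{lemma}

\begin{proof}
We may assume $0<\xi\leq\pi/2$. Put $c=(\sin\xi)/\xi\geq2/\pi$ and $h(x)=\cos x+cx^2/2$, so that $h'(x)=x(c-(\sin x)/x)$. The quotient $(\sin x)/x$ decreases strictly on $(0,\pi]$ and is less than $1/\pi$ afterwards. Thus $h'<0$ on $(0,\xi)$ and $h'>0$ on $(\xi,\infty)$. As $h$ is even, $h(\xi Z)\geq h(\xi)$. Taking expectations cancels the quadratic terms.
\end{proof}

By Lemma~\ref{lem:cosine}, one nodal interval contains $(-\pi/2,\pi/2)$. Keeping only its term in \eqref{eq:nodal} gives $T\pi-\pi\leq(2N-1)\pi$, that is,
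\begin{equation}\label{eq:coarse}
T\leq2N.
\end{equation}
To remove the factor two, we must find further measure $\pi$ outside $(-\pi/2,\pi/2)$ on which $u$ is not too small.

\section{The support inequality}\label{sec:support}

In this section $Z$ is any real random variable with $\E[Z^2]=1$, $\varphi$ is its characteristic function, and $u=\Re\varphi$. For $\eta\geq0$, define the compact set
\[
B_\eta=\bigl\{a\in[\pi/2,\pi]:|u(ma)|\leq\eta\text{ for every integer }m\geq1\bigr\}.
\]
We first show that $B_\eta$ is small, so that most $a\in[\pi/2,\pi]$ have a multiple at which $|u|>\eta$. We then show that passing from the points $a$ to these multiples cannot decrease measure.

\subsection{Sampling on a lattice}

Poisson summation provides a positive quadrature rule with no node in $(-\pi/a,\pi/a)$. Its use in extremal problems for characteristic functions goes back to Boas and Kac \cite{boaskac1945}. Here it has the role that Gauss--Laguerre quadrature has in \cite{battagliolaperalta2026real}.

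\begin{lemma}\label{lem:sampling}
Let $W$ have a finite second moment and a compactly supported characteristic function $\psi$. Then $W$ has a smooth density $g$. For $a>0$ and $x_j=(2j+1)\pi/a$,
\begin{equation}\label{eq:sampling}
\frac{2\pi}a\sum_{j\in\Z}(\ii x_j)^kg(x_j)=\sum_{m\in\Z}(-1)^m\psi^{(k)}(ma),\qquad k=0,1,2,
\end{equation}
and the series on the left converges absolutely.
\end{lemma}

\begin{proof}
Fourier inversion gives the smooth density. The function $h(x)=(\ii x)^kg(x)$ is integrable, and $\int h(x)\e^{\ii\xi x}\dd x=\psi^{(k)}(\xi)$. Choose a Schwartz function $\chi$ whose Fourier transform equals one on the support of $\psi$. Then $h=h*\chi$, so $h'=h*\chi'$ is integrable. With $L=2\pi/a$, it follows that
\[
\sum_{j\in\Z}\ \max_{[jL,(j+1)L]}|h|\leq L^{-1}\|h\|_1+\|h'\|_1<\infty.
\]
The periodic function $L\sum_jh(x+jL)$ is therefore continuous, and it equals its finite Fourier series $\sum_m\psi^{(k)}(ma)\e^{-\ii max}$ at every point. Take $x=\pi/a$.
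\end{proof}

Suppose for a moment that \eqref{eq:sampling} applies to $Z$ and that all terms with $m\neq0$ vanish. Then $Z$ has the same second moment as a law on the nodes $x_j$, which forces $a\geq\pi$. On $B_\eta$, however, we control only the values of $u$, whereas \eqref{eq:sampling} also involves second derivatives. We deal with them by averaging over $a$ between three points of $B_\eta$.

\begin{lemma}\label{lem:local}
Let $0<\delta\leq1$, and let $I\subseteq[\pi/2,\pi-\delta]$ be a closed interval of length at most $\delta^{5/4}/12$. Then $|B_\eta\cap I|\leq21\sqrt{\eta/\delta}$.
\end{lemma}

\begin{proof}
Put $M=\lceil4/\sqrt\delta\,\rceil$, so that
\begin{equation}\label{eq:cutoff}
\frac4{M^2}\leq\frac\delta4,\qquad M-1\leq\frac4{\sqrt\delta},\qquad M\leq\frac5{\sqrt\delta}.
\end{equation}
Let $Z_*$ have the Bohman law and be independent of $Z$, and set $W=Z+2Z_*/M$. Then $\E[W^2]=1+4/M^2$, and $W$ has characteristic function $\psi(\xi)=\varphi(\xi)\beta(2\xi/M)$. Both $\psi$ and its continuous second derivative vanish for $|\xi|\geq\pi M/2$. The real part $\widetilde u=\Re\psi$ satisfies $|\widetilde u|\leq|u|$, because $\beta$ is real and $|\beta|\leq1$.

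Put $c=1+\delta/2$. For $a\in I$, every node of Lemma~\ref{lem:sampling} satisfies $x_j^2\geq(1-\delta/\pi)^{-2}\geq1+2\delta/\pi\geq c$. With $g$ the density of $W$, the cases $k=0,2$ of \eqref{eq:sampling} give
\[
0\leq\frac{2\pi}a\sum_{j\in\Z}(x_j^2-c)g(x_j)=\sum_{m\in\Z}(-1)^{m+1}\bigl(\psi''(ma)+c\psi(ma)\bigr).
\]
The term $m=0$ equals $1+4/M^2-c\leq-\delta/4$. The terms with $|m|\geq M$ vanish, since $a\geq\pi/2$. Pairing $m$ with $-m$, we obtain
\begin{equation}\label{eq:differential}
\frac\delta4\leq2\sum_{m=1}^{M-1}(-1)^{m+1}\bigl(\widetilde u''(ma)+c\,\widetilde u(ma)\bigr),\qquad a\in I.
\end{equation}

Let $S=B_\eta\cap I$ and $\ell=|S|$. We may assume $\ell>0$. Put $a_0=\min S$ and $a_2=\max S$, and let $a_1$ be the smallest number with $|S\cap[a_0,a_1]|=\ell/2$. Because $S$ is closed, $a_1\in S$. Both $p=a_1-a_0$ and $q=a_2-a_1$ are at least $\ell/2$, and $r=p+q\leq\delta^{5/4}/12$. Let $\tau$ be the triangular probability density on $[a_0,a_2]$ with its peak at $a_1$. For twice continuously differentiable $h$, integration by parts gives
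\[
\int h''(a)\tau(a)\dd a=\frac2r\left(\frac{h(a_2)-h(a_1)}q-\frac{h(a_1)-h(a_0)}p\right).
\]
We apply this to $h(a)=\widetilde u(ma)/m^2$, whose absolute value is at most $\eta/m^2$ at $a_0,a_1,a_2$. The result is
\begin{equation}\label{eq:second-derivative}
\left|\int\widetilde u''(ma)\tau(a)\dd a\right|\leq\frac{4\eta}{m^2pq}\leq\frac{16\eta}{m^2\ell^2}.
\end{equation}
For the undifferentiated terms, we interpolate $u(ma)$ linearly between $a_0$ and $a_2$. Since $|u''|\leq1$,
\begin{equation}\label{eq:values}
|\widetilde u(ma)|\leq|u(ma)|\leq\eta+\frac{m^2r^2}8,\qquad a_0\leq a\leq a_2.
\end{equation}

Now integrate \eqref{eq:differential} against $\tau$ and insert \eqref{eq:second-derivative} and \eqref{eq:values}. Using $2c\leq3$, $\sum_{m\geq1}m^{-2}=\pi^2/6$, and $\sum_{m=1}^{M-1}m^2\leq M^3/3$, we find
\[
\frac\delta4\leq\frac{16\pi^2}3\,\frac\eta{\ell^2}+3(M-1)\eta+\frac{r^2M^3}8.
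\]
By \eqref{eq:cutoff}, $r^2M^3\leq125\delta/144\leq\delta$. Also $\ell^2\leq r^2\leq\sqrt\delta/144$, so $3(M-1)\leq12/\sqrt\delta\leq1/(12\ell^2)$. As $16\pi^2/3+1/12<53$, we conclude that $\delta/8\leq53\eta/\ell^2$. Hence $\ell^2\leq424\eta/\delta$, and $424<21^2$.
\end{proof}

Summing over dyadic distances from $\pi$ bounds all of $B_\eta$.

\begin{proposition}\label{prop:exceptional}
For every $\eta\geq0$, we have $|B_\eta|\leq112\,\eta^{2/7}$.
\end{proposition}

\begin{proof}
Since $B_0\subseteq B_\eta$ for all $\eta>0$, it suffices to treat $\eta>0$. Put $\delta_j=2^{-j}\pi$ for $j\geq2$. The blocks $I_j=[\pi-2\delta_j,\pi-\delta_j]$ cover $[\pi/2,\pi)$. Each is a union of $\lceil12\delta_j^{-1/4}\rceil\leq13\delta_j^{-1/4}$ intervals to which Lemma~\ref{lem:local} applies with $\delta=\delta_j$. Thus $|B_\eta\cap I_j|\leq273\,\eta^{1/2}\delta_j^{-3/4}$. Set $\delta_*=25\eta^{2/7}$. Since $25^{7/4}>273$ and $|I_j|=\delta_j$,
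\[
|B_\eta|\leq\sum_{\delta_j\leq\delta_*}\delta_j+\sum_{\delta_j>\delta_*}\delta_*\left(\frac{\delta_*}{\delta_j}\right)^{3/4}\leq\left(2+\frac1{1-2^{-3/4}}\right)\delta_*\leq112\,\eta^{2/7}.\qedhere
\]
\end{proof}

\subsection{Covering by multiples}

A frequency $\xi$ can be a multiple of many points $a\in(\pi/2,\pi)$. On the other hand, division by $m$ shrinks measure by the factor $1/m$. The next lemma shows that the second effect compensates for the first.

\begin{lemma}\label{lem:covering}
For every measurable $E\subseteq(0,\infty)$,
\[
\bigl|\{a\in(\pi/2,\pi):ma\in E\text{ for some integer }m\geq1\}\bigr|\leq|E\cap(\pi/2,\pi)|+\frac56\,|E\cap[\pi,\infty)|.
\]
\end{lemma}

\begin{proof}
By subadditivity, the left-hand side is at most
\[
\sum_{m\geq1}\frac{|E\cap(m\pi/2,m\pi)|}m=\int_E\rho(\xi)\dd\xi,\qquad \rho(\xi)=\sum_{\xi/\pi<m<2\xi/\pi}\frac1m.
\]
We have $\rho=0$ on $(0,\pi/2]$ and $\rho=1$ on $(\pi/2,\pi)$. For $\xi\geq\pi$, put $k=\lfloor\xi/\pi\rfloor+1\geq2$. Every index in the sum satisfies $k\leq m\leq2k-1$, so $\rho(\xi)\leq S_k=\sum_{m=k}^{2k-1}1/m$. Since $S_{k+1}-S_k=1/(2k+1)-1/(2k)<0$, we obtain $\rho(\xi)\leq S_2=5/6$.
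\end{proof}

The factor $5/6$ makes frequencies beyond $\pi$ strictly less efficient, and this determines the equality case.

\begin{proof}[Proof of Theorem~\ref{thm:support}]
For $\eta>1$ the right-hand side of \eqref{eq:level} is negative. Let $0\leq\eta\leq1$ and put $E_\eta=\{\xi>0:|u(\xi)|>\eta\}$. By Lemma~\ref{lem:cosine}, $u(\xi)\geq\cos\xi\geq1-2\xi/\pi$ on $[0,\pi/2]$, so
\[
|E_\eta\cap(0,\pi/2)|\geq\frac\pi2(1-\eta)\geq\frac\pi2-2\eta^{2/7}.
\]
Every $a\in(\pi/2,\pi)\setminus B_\eta$ has a multiple in $E_\eta$, and these points have measure at least $\pi/2-112\eta^{2/7}$ by Proposition~\ref{prop:exceptional}. Applying Lemma~\ref{lem:covering} and adding the preceding bound yields
\begin{equation}\label{eq:weighted}
|E_\eta\cap(0,\pi)|+\frac56\,|E_\eta\cap[\pi,\infty)|\geq\pi-114\,\eta^{2/7}.
\end{equation}
As $u$ is even, \eqref{eq:level} follows. The left-hand side of \eqref{eq:support} is unchanged when the law is standardized, and $\{u\neq0\}\subseteq\{\varphi\neq0\}$. Thus the case $\eta=0$ gives \eqref{eq:support}. The Bohman law attains equality, because $\beta$ vanishes outside $[-\pi,\pi]$.

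Conversely, suppose that $\E[Z]=0$, $\E[Z^2]=1$, and $|\{\varphi\neq0\}|=2\pi$. Then $|E_0|\leq\pi$, and \eqref{eq:weighted} forces $|E_0\cap[\pi,\infty)|=0$ and $|E_0\cap(0,\pi)|=\pi$. Hence $\varphi\neq0$ almost everywhere on $[-\pi,\pi]$. The open set $\{\varphi\neq0\}\setminus[-\pi,\pi]$ is then null, and so empty. We are now in Bohman's setting, where the extremal law can be identified directly.

By continuity, $\varphi$, $\varphi'$, and $\varphi''$ vanish for $|\xi|\geq\pi$. Let $g$ be the smooth density of $Z$. Lemma~\ref{lem:sampling} with $a=\pi$ shows that the weights $2g(k)$, for odd integers $k$, form a probability law with mean zero and second moment one. Therefore $g(\pm1)=1/4$ and $g(k)=0$ at every other odd $k$. At those zeros $g'(k)=0$ as well, since $g\geq0$. On $[0,\pi]$ define
\[
D_0(\xi)=\varphi(\xi)-\varphi(\xi-\pi),\qquad D_1(\xi)=\xi\varphi(\xi)-(\xi-\pi)\varphi(\xi-\pi).
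\]
For odd $k$, Fourier inversion gives
\[
g(k)=\frac1{2\pi}\int_0^\pi D_0(\xi)\e^{-\ii k\xi}\dd\xi,\qquad \ii g'(k)=\frac1{2\pi}\int_0^\pi D_1(\xi)\e^{-\ii k\xi}\dd\xi.
\]
The functions $\e^{\ii k\xi}$ with $k$ odd form an orthogonal basis of $L^2(0,\pi)$. Consequently $D_0(\xi)=\cos\xi$ and $D_1(\xi)=c_1\cos\xi+c_2\sin\xi$ for some constants $c_1,c_2$, and
\[
\pi\varphi(\xi)=(\pi-\xi)D_0(\xi)+D_1(\xi)=(\pi-\xi+c_1)\cos\xi+c_2\sin\xi,\qquad 0\leq\xi\leq\pi.
\]
The conditions $\varphi(0)=1$ and $\varphi'(0)=0$ give $c_1=0$ and $c_2=1$. Since $\varphi(-\xi)=\overline{\varphi(\xi)}$, we conclude that $\varphi=\beta$.
\end{proof}

\subsection{Sparse trigonometric polynomials}

Theorem~\ref{thm:support} has a consequence outside the ME setting. Let $\Delta(n)$ be the supremum of $c_1$ over all nonnegative polynomials
\[
P(x)=1+2c_1\cos x+2\sum_{k\in H}c_k\cos kx,
\]
where $H$ ranges over the $n$-element subsets of $\{2,3,\ldots\}$. Kolountzakis and R\'ev\'esz \cite[Sec.~4]{kolountzakisrevesz2006} ask for $\Delta(n)$ and record the bounds $1/2\leq(n+1)^2(1-\Delta(n))\leq5$. We obtain the asymptotic constant, which is attained by consecutive frequencies.

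\begin{corollary}\label{cor:sparse}
As $n\to\infty$, we have $n^2(1-\Delta(n))\to\pi^2/2$.
\end{corollary}

\begin{proof}
For $H=\{2,\ldots,n+1\}$, the largest value of $c_1$ is $\cos(\pi/(n+3))$ \cite{fejer1916}. The upper limit is thus at most $\pi^2/2$. If the lower limit were smaller, there would be $s\in(0,\pi)$ and admissible polynomials $P_n$, for infinitely many $n$, with $2n^2(1-c_1)\leq s^2$. Let $\Theta_n$ have density $P_n/(2\pi)$ on $[-\pi,\pi]$, so that $\E[4n^2\sin^2(\Theta_n/2)]\leq s^2$. Since $x^2\leq\pi^2\sin^2(x/2)$ on that interval, the variables $n\Theta_n$ are tight. A subsequence converges in law to some $Y$, and Fatou's lemma gives $\E[Y^2]\leq s^2$.

Along this subsequence, the characteristic functions $\varphi_n$ of $n\Theta_n$ converge locally uniformly to the characteristic function $\varphi_Y$ of $Y$. Let $F$ be a finite union of compact intervals in $\{\varphi_Y\neq0\}$. For large $n$, the function $\varphi_n$ has no zero in $F$, which contains $n|F|+O(1)$ points of $n^{-1}\Z$. But $\varphi_n(k/n)\neq0$ for at most $2n+3$ integers $k$. Hence $|F|\leq2$, and so $|\{\varphi_Y\neq0\}|\leq2$. In particular $Y$ is not constant, and \eqref{eq:support} gives $2s\geq2\pi$, a contradiction.
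\end{proof}

\section{Two-sided bounds and the limit law}\label{sec:asymptotics}

The lower bound follows by inserting \eqref{eq:level} into \eqref{eq:nodal}. Together with \eqref{eq:known}, this already gives $N^2\mathfrak v_N\to1$. For the error term we need a rate in \eqref{eq:known}. We follow the construction of \cite[Sec.~4]{battagliolaperalta2026harmonic}, which combines Fej\'er's extremal polynomial, logarithmic damping, and a factor that suppresses the tails. The only changes are that we use a Dolph--Chebyshev window \cite{dolph1946} in place of a cosine power, and that the peak approaches the end of the first period as $N$ grows.

\begin{proposition}\label{prop:upper}
As $N\to\infty$, we have $N^2\mathfrak v_N^{\mathrm H}\leq1+O\bigl(\sqrt{(\log N)/N}\bigr)$.
\end{proposition}

\begin{proof}
Put
\[
d=\bigl\lceil\sqrt{N\log N}\,\bigr\rceil,\qquad n=\left\lfloor\frac{N-1}2\right\rfloor-d,\qquad \delta=\frac{9\log N}d,\qquad \lambda=\frac{3\log N}\pi,
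\]
and take $N$ so large that $n\geq1$ and $\delta\leq1$. Let $s_k=\sin((k+1)\pi/(n+2))$, and let $K(x)$ be the multiple of $|\sum_{k=0}^ns_k\e^{\ii kx}|^2$ with integral one over a period. It is even, nonnegative, and of degree $n$. Parseval's identity and the relation $s_{k-1}+s_{k+1}=2s_k\cos(\pi/(n+2))$, with $s_{-1}=s_{n+1}=0$, give
\begin{equation}\label{eq:fejer}
\int_{-\pi}^\pi4\sin^2(x/2)K(x)\dd x=2-2\cos\frac\pi{n+2}\leq\frac{\pi^2}{n^2}.
\end{equation}
In particular, $\int_{-\pi}^\pi x^2K(x)\dd x=O(N^{-2})$.

Let $C_d$ be the Chebyshev polynomial of the first kind of degree $d$, and define
\[
w(x)=\frac{C_d\bigl(\cos(x/2)/\cos(\delta/2)\bigr)^2}{C_d\bigl(1/\cos(\delta/2)\bigr)^2}.
\]
Since $C_d^2$ is an even polynomial, $w$ is an even trigonometric polynomial of degree $d$ in $x$. It satisfies $0\leq w\leq1=w(0)$, so Bernstein's inequality gives $|w''|\leq d^2$ and hence $w(x)\geq1-d^2x^2/2$. For $\delta\leq|x|\leq2\pi-\delta$ the numerator is at most one. Using $1/\cos y\geq\cosh y$ on $[0,\pi/2)$ and $C_d(\cosh y)=\cosh(dy)$, we obtain
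\begin{equation}\label{eq:window}
w(x)\leq4\e^{-d\delta}=4N^{-9},\qquad \delta\leq|x|\leq2\pi-\delta.
\end{equation}

Set $t_0=2\pi-\delta$ and $h(x)=\e^{-\lambda x}K(x)w(x)$, and let $X$ have density proportional to $h(t-t_0)$ for $t\geq0$. This is a harmonic law, and $2(n+d)+1\leq N$. Because $Kw$ is even, the normalizing mass satisfies
\[
\int_{-t_0}^\infty h(x)\dd x\geq\int_{-\delta}^\delta\cosh(\lambda x)K(x)w(x)\dd x\geq\int_{-\pi}^\pi K(x)w(x)\dd x-4N^{-9}\geq1-O\!\left(\frac{\log N}N\right).
\]
We split the second moment about $t_0$ into three parts. By symmetry, \eqref{eq:fejer}, and \eqref{eq:window},
\begin{align*}
\int_{|x|\leq\delta}x^2h(x)\dd x&\leq\cosh(\lambda\delta)\,\frac{\delta^2}{4\sin^2(\delta/2)}\,\frac{\pi^2}{n^2}=\frac{\pi^2}{n^2}\left(1+O\!\left(\frac{(\log N)^3}N\right)\right),\\
\int_{\delta\leq|x|\leq t_0}x^2h(x)\dd x&\leq2\cdot4\pi^2\,\e^{2\pi\lambda}\cdot4N^{-9}=O(N^{-3}),\\
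\int_{x\geq t_0}x^2h(x)\dd x&\leq\sum_{k\geq1}(2k+1)^2\pi^2\e^{-(2k-1)\pi\lambda}=O(N^{-3}).
\end{align*}
The last line uses $t_0\geq\pi$ and treats each period $[(2k-1)\pi,(2k+1)\pi]$ separately. Thus $s^2=\E[(X-t_0)^2]$ is at most $(\pi^2/n^2)(1+O((\log N)^3/N))$. Since $\Var(X)\leq s^2$ and $\E[X]\geq t_0-s$, the SCV of $X$ is at most
\[
\frac{s^2}{(t_0-s)^2}\leq\frac{1+O(\delta)}{4n^2}.
\]
Finally, $2n=N(1+O(d/N))$, and both $\delta$ and $d/N$ are of order $\sqrt{(\log N)/N}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ be ME of order at most $N$, with the notation of \eqref{eq:standardize}. Apply \eqref{eq:level} with $\eta=\pi^2/(8y^2)$ inside the integral in \eqref{eq:nodal}. As $\int_0^Ty^{-4/7}\dd y=\frac73T^{3/7}$, this gives
\[
2\pi T-532\left(\frac{\pi^2}8\right)^{2/7}T^{3/7}\leq(2N-1)\pi.
\]
The coefficient of $T^{3/7}$ is less than $565<90\cdot2\pi$. Dividing by $2\pi$ and using \eqref{eq:coarse}, we find
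\[
T\leq N+90\,T^{3/7}\leq N+90\,(2N)^{3/7}\leq N+122\,N^{3/7}.
\]
Since the SCV of $X$ is $T^{-2}$, this bound and \eqref{eq:coarse} prove \eqref{eq:lower}. With Proposition~\ref{prop:upper} we obtain
\[
1-244\,N^{-4/7}\leq N^2\mathfrak v_N\leq N^2\mathfrak v_N^{\mathrm H}\leq1+O\!\left(\sqrt{\frac{\log N}N}\right).
\]
Both expansions follow, because $4/7>1/2$.
\end{proof}

For the limit law we need the zero set of the full characteristic function, rather than that of its real part. We therefore go back to Lemma~\ref{lem:phase}.

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Define $T_N$, $Z_N$, and $\varphi_N$ by \eqref{eq:standardize} with $X=U_N$. Then $T_N/N\to1$ and $Z_N=T_N(U_N-1)$, so it suffices to find the limit of $Z_N$. These variables have mean zero and variance one, and are hence tight and uniformly integrable. Let $Z$ be the limit in law along a subsequence, with characteristic function $\varphi$. Then $\E[Z]=0$ and $\sigma^2=\E[Z^2]\leq1$.

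Since $|\varphi_N'|\leq1$, Lemma~\ref{lem:phase} gives
\[
\int_\R\left(1-\frac1{T_N|\varphi_N(\xi)|}\right)_+\dd\xi\leq\frac{(2N-1)\pi}{T_N}\longrightarrow2\pi.
\]
Along the subsequence, the integrand tends to one wherever $\varphi(\xi)\neq0$. Fatou's lemma yields $|\{\varphi\neq0\}|\leq2\pi$. In particular $\sigma>0$, and Theorem~\ref{thm:support} gives
\[
2\pi\leq\sigma\,|\{\varphi\neq0\}|\leq2\pi\sigma\leq2\pi.
\]
Thus $\sigma=1$ and equality holds in \eqref{eq:support}, so $Z$ has the Bohman law. All subsequential limits agree, which proves the convergence.
\end{proof}

\section{Uniqueness for real spectrum}\label{sec:uniqueness}

Write $N=2n-3+\alpha$, with $n\geq2$ and $\alpha\in\{0,1\}$. Let $0<x_1<\cdots<x_n$ be the zeros of the generalized Laguerre polynomial
\[
L_n^{(\alpha)}(t)=\sum_{k=0}^n\binom{n+\alpha}{n-k}\frac{(-t)^k}{k!}.
\]
We use three known results.
\begin{enumerate}
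\item The mean-one real-spectrum minimizers of order at most $N$ are exactly the laws obtained by normalizing and rescaling
\[
t^\alpha\e^{-t}\left(\frac{L_n^{(\alpha)}(t)}{(t-x_j)(t-x_{j+1})}\right)^2,
\]
where $j\in\{1,\ldots,n-1\}$ minimizes $x_{j+1}/x_j$ \cite[Theorem~2.3]{battagliolaperalta2026real}.
\item Every minimizing index belongs to $\{i-1,i\}$, where $i$ is the number of zeros smaller than $N+4$ \cite[Proposition~6.1]{battagliolaperalta2026real}.
\item For every $n\geq1$, the polynomials $L_n^{(0)}$ and $L_n^{(1)}$ are irreducible over $\mathbb Q$, as proved by Schur \cite{schur1929,schur1931}.
\end{enumerate}
By the first two, uniqueness can fail only if three zeros are in geometric progression. The third lets us exclude this by a standard device for relations among conjugate algebraic numbers, that of moving one term to the largest conjugate; compare \cite{smyth1982}.

\begin{proof}[Proof of Theorem~\ref{thm:uniqueness}]
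Suppose that both $i-1$ and $i$ are minimizing indices. Then $x_i^2=x_{i-1}x_{i+1}$. By irreducibility, the Galois group of $L_n^{(\alpha)}$ over $\mathbb Q$ acts transitively on the zeros, so it contains an automorphism $\gamma$ with $\gamma(x_i)=x_n$. Applying it gives
\[
x_n^2=\gamma(x_{i-1})\,\gamma(x_{i+1}).
\]
Both factors on the right are zeros different from $x_n$, and therefore lie in $(0,x_n)$. This is impossible. Hence there is a single minimizing index, and a single minimizing law.
\end{proof}

\end{document}
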